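\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill\rule{1ex}{2ex}\medskip}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\FF}{\mathcal F}
\newcommand{\ph}{\varphi}
\begin{document}

\centerline{\Large A One-Step Proof of Herwig's Theorem}
\centerline{\Large on Extending Partial Isomorphisms}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{quote}
{\bf Abstract}\\
Theorem (Herwig): Every finite $K_m$-free graph $A$ is an induced subgraph
of a finite $K_m$-free graph $B$ in which all partial isomorphisms of $A$
extend to automorphisms. We prove this by writing down $B$ directly, with one
Kneser graph for each $m$-element subset of $A$. The proof uses neither
induction nor Hrushovski's theorem, and it lowers the bound on the size of $B$
from doubly to singly exponential. The same method treats Henson digraphs and
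structures in any finite relational language.
\end{quote}

The extension theorem for all finite graphs is due to Hrushovski [Hr]. Herwig
proved it for triangle-free graphs [Hg1] and then, by induction on $m$, for
$K_m$-free graphs [Hg2]. The simplest proof known to us so far has two stages.
One first builds an extension $B_0$ which may contain $K_m$, by one of the
short proofs of Hrushovski's theorem ([HL], [EHKN]). One then destroys the
cliques of $B_0$ by the covering construction of Hodkinson and Otto [HO]; see
also [HKN], [BCHK]. Each stage needs its own graph, its own embedding of $A$
and its own argument for extending maps. The proof below does each of these
things once.

\head{Notation:} Maps are written as exponents, and $D(p)$ is the domain of
$p$. The size of a set $X$ is $\#X$. The edge relation is $R$. It is
irreflexive, symmetric for graphs and antisymmetric for digraphs.
Substructures and embeddings are always induced.

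\head{Definition:} A partial isomorphism of $A$ is an isomorphism between two
substructures of $A$. A graph is $K_m$-free if it has no $m$ pairwise adjacent
vertices.

\begin{Theorem}
For every $m\ge1$ and every finite $K_m$-free graph $A$ there is a finite
$K_m$-free graph $B\supset A$ such that each partial isomorphism of $A$
extends to an automorphism of $B$.
\end{Theorem}

We first explain the ideas and where they come from.
\begin{enumerate}
\item
Herwig and Lascar [HL, Section 4.1] represent vertices by sets of equal size
and obtain automorphisms by permuting the ground set. Applied to the
complement of a graph, their construction represents a vertex by the non-edges
at it, padded with private points. Adjacency becomes disjointness, so we are
in a Kneser graph.
\item
Do this for a graph with exactly $m$ vertices, using sets of size $m-1$. If
the graph is not complete, two of the sets share a point, so $m(m-1)-1$ points
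suffice. In a ground set of that size there is no room for $m$ disjoint sets
of size $m-1$. So this Kneser graph is already $K_m$-free. (For $m=3$ it is
the Petersen graph.)
\item
For larger $A$ we use such a Kneser graph for all $m$-element subsets at once.
Each vertex of $B$ is tagged with an element of $A$, as in [EHKN], so a clique
in $B$ names the subset which rules it out. Having one pigeonhole obstruction
and one permutation for each potential clique is the idea of [HO]. There the
potential cliques lie in $B_0$. The new point is that, by 2., the subsets of
$A$ itself are enough, and $B_0$ is never needed.
\end{enumerate}

\head{Proof:} For $m=1$ the graph $A$ is empty, so let $m\ge2$. After adding
isolated vertices we have $\#A\ge m$. The letter $K$ ranges over the
$m$-element subsets of $A$. Fix a set $\Omega$ of $m(m-1)-1$ colours.

The vertices of $B$ are all pairs $(a,U)$, where $a\in A$ and $U$ assigns to
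each $K\ni a$ a set $U_K\subset\Omega$ of size $m-1$. The edges are given by
\[
(a,U)\,R\,(b,V)\iff a\ne b\ \text{ and }\ U_K\cap V_K=\emptyset
\ \text{ for all }K\supset\{a,b\}.
\]

\head{Claim:}\\
a) $B$ is $K_m$-free.\\
b) There is an embedding $a\mapsto a^*$ of $A$ into $B$.\\
c) For each partial isomorphism $p$ of $A$ there is an automorphism $f$ of $B$
with $(a^*)^f=(a^p)^*$ for all $a\in D(p)$.

\head{Proof of a):} The first coordinates of $m$ pairwise adjacent vertices
would form an $m$-element set $K$. Their sets $U_K$ would be $m$ disjoint
subsets of $\Omega$ of size $m-1$. But $\#\Omega<m(m-1)$.

\head{Proof of b):} For each $K$, give the $m(m-1)$ ordered pairs $(a,b)$ of
distinct elements of $K$ colours $c_K(a,b)\in\Omega$ according to the rule
\begin{quote}
$(*)$\quad two different pairs have the same colour iff they are $(a,b)$ and
$(b,a)$ for non-adjacent $a,b$.
\end{quote}
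There are enough colours because $K$ contains a non-edge. Put $a^*=(a,U^a)$,
where
\[
U^a_K=\{c_K(a,b)\mid b\in K-\{a\}\}.
\]
By $(*)$ this set has size $m-1$, and for distinct $a,b\in K$ the sets $U^a_K$
and $U^b_K$ are disjoint iff $aRb$. Any two vertices of $A$ lie in some $K$,
so $a^*Rb^*$ iff $aRb$.

\head{Proof of c):} Extend $p$ to a permutation $\pi$ of the set $A$. For each
$K$ consider the assignment
\[
c_K(a,b)\ \longmapsto\ c_{K^\pi}(a^\pi,b^\pi)
\qquad(a\in K\cap D(p),\ b\in K-\{a\}).
\]
If both $(a,b)$ and $(b,a)$ occur here, then $a,b\in D(p)$, so $aRb$ iff
$a^\pi Rb^\pi$. Hence by $(*)$ two of the occurring pairs have the same colour
iff their images do. The assignment is therefore well defined and injective,
and it extends to some $\sigma_K\in\Sym(\Omega)$. Define
\[
(a,U)^f=(a^\pi,U'),\qquad\text{where }U'_{K^\pi}=(U_K)^{\sigma_K}.
\]
This is an automorphism of $B$, since permutations preserve distinctness and
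disjointness in both directions. For $a\in K\cap D(p)$ the permutation
$\sigma_K$ maps $U^a_K$ onto $U^{a^\pi}_{K^\pi}$. Thus $(a^*)^f=(a^p)^*$ for
$a\in D(p)$.

\medskip
Identifying $a$ with $a^*$ gives the theorem.\eop

\head{Remark:} Hrushovski's theorem follows by taking $m>\#A$. For
$N=\#A\ge m\ge2$ the graph $B$ depends only on $N$ and $m$, and
\[
\#B=N\binom{m^2-m-1}{m-1}^{\binom{N-1}{m-1}}.
\]
For fixed $m$ this is $2^{O(N^{m-1})}$. Bounds of this kind are asked for in
[BCHK, Problem 4.21], where the two-stage construction is shown to give
$2^{2^{O(mN)}}$.

\medskip
Herwig's application was the Small Index Property of a countable structure
$M$: every subgroup of $\mathrm{Aut}(M)$ of index less than $2^{\aleph_0}$
contains the pointwise stabiliser of a finite set.

\begin{Theorem}
For $m\ge2$ the generic countable $K_m$-free graph has the Small Index
Property.
\end{Theorem}
\noindent{\bf Proof:} This deduction is standard and goes back to [HHLS]. We
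use the following criterion of Kechris and Rosendal [KR, Section 6]. Given a
Fra\"{\i}ss\'e class of finite relational structures, call a member with $n$
partial isomorphisms an $n$-system. An extension of a system enlarges the
structure and each of the $n$ maps. Suppose that, for every $n$, the
$n$-systems have the joint embedding property, and each has an extension over
which any two further extensions can be amalgamated. Then the Fra\"{\i}ss\'e
limit has ample generics, and hence the Small Index Property.

By Theorem 1 every system extends to a system $(B,f_1,\ldots,f_n)$ whose maps
are automorphisms. Take two extensions of it, on graphs $C$ and $C'$ with
$C\cap C'=B$. Their union, with no further edges, is $K_m$-free. The maps of
the two systems send $C-B$ into $C-B$ and $C'-B$ into $C'-B$, so their unions
are partial isomorphisms of $C\cup C'$. This is an amalgam. The case
$B=\emptyset$ gives joint embedding.\eop

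\medskip
Next we consider digraphs. Let $\FF$ be any family, finite or infinite, of
finite tournaments with at least two vertices. A digraph is $\FF$-free if no
member of $\FF$ embeds into it. The Fra\"{\i}ss\'e limit of the finite
$\FF$-free digraphs is the Henson digraph $M_\FF$. The following theorem is
also from [Hg2].

\begin{Theorem}
a) Every finite $\FF$-free digraph $A$ lies in a finite $\FF$-free digraph $B$
in which all partial isomorphisms of $A$ extend to automorphisms.\\
b) $M_\FF$ has the Small Index Property.
\end{Theorem}
\noindent{\bf Proof:} The proof of Theorem 2 derives b) from a). For a), the
sets $K$ are replaced by tournaments. Let $T$ range over all tournaments whose
vertex set is a subset of $A$ of size $t=t(T)\ge2$. The edges of $T$ need not
be edges of $A$. Let $\Omega_T=\{1,\ldots,t(t-1)\}$ if $T$ embeds into $A$,
and $\Omega_T=\{1,\ldots,t(t-1)-1\}$ otherwise.

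The vertices of $B$ are all pairs $(a,U)$, where $a\in A$ and $U$ assigns to
each $T\ni a$ a set $U_T\subset\Omega_T$ of size $t-1$. We put
$(a,U)R(b,V)$ iff $a\ne b$ and, for all $T$ containing $a$ and $b$,
\[
U_T\cap V_T=\emptyset\iff(a,b)\text{ is an edge of }T.
\]
Taking for $T$ the single edge $(a,b)$ shows that $R$ is antisymmetric.

A tournament in $B$ with $t\ge2$ vertices is carried isomorphically onto some
$T$ by its first coordinates. Its $t$ sets $U_T$ are pairwise disjoint, so
$\#\Omega_T\ge t(t-1)$, and $T$ embeds into $A$. Hence $B$ is $\FF$-free.

Give the ordered pairs of distinct vertices of $T$ colours
$c_T(a,b)\in\Omega_T$ so that two different pairs have the same colour iff
they are $(a,b)$ and $(b,a)$, where $(a,b)$ is an edge of $T$ but not of $A$.
There are enough colours, since $T$ has such an edge unless it is a
substructure of $A$. Define $a^*=(a,U^a)$ by
$U^a_T=\{c_T(a,b)\mid b\in T-\{a\}\}$. For distinct $a,b\in T$ the sets
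$U^a_T$ and $U^b_T$ are disjoint iff the edge of $T$ joining $a$ and $b$ is,
with its direction, an edge of $A$. So $aRb$ implies $a^*Rb^*$. The converse
follows by taking for $T$ the single edge $(a,b)$.

Finally let $p$ be a partial isomorphism and $p\subset\pi\in\Sym(A)$. The
image $T^\pi$ is isomorphic to $T$, so $\Omega_{T^\pi}=\Omega_T$. An edge
$(a,b)$ of $T$ with $a,b\in D(p)$ is an edge of $A$ iff $(a^\pi,b^\pi)$ is.
Hence $c_T(a,b)\mapsto c_{T^\pi}(a^\pi,b^\pi)$, for $a\in T\cap D(p)$ and
$b\in T-\{a\}$, is well defined and injective. Extend it to
$\sigma_T\in\Sym(\Omega_T)$. As before, $(a,U)\mapsto(a^\pi,U')$ with
$U'_{T^\pi}=(U_T)^{\sigma_T}$ is an automorphism of $B$ sending $a^*$ to
$(a^p)^*$ for all $a\in D(p)$.\eop

\medskip
The same count works in any finite relational language $S$.

\head{Definition:}
\begin{itemize}
\item
A link structure is an $S$-structure which is a single point, or whose
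elements are the entries of one tuple satisfying a relation. Two structures
have the same link type if the same link structures embed into them.
\item
A weak homomorphism is a map which sends tuples satisfying a relation to
tuples satisfying that relation.
\item
A structure is packed if any two distinct elements occur together in a tuple
satisfying a relation.
\end{itemize}

\begin{Theorem}
Every finite $S$-structure $A$ lies in a finite $S$-structure $B$ of the same
link type such that all partial isomorphisms of $A$ extend to automorphisms of
$B$, and every packed structure with a weak homomorphism to $B$ has one to
$A$.
\end{Theorem}

This corresponds to the last theorem of the preprint [Hg2], and it also
follows from [HO]. The preprint does not ask that the forbidden structures be
packed, but some such condition is needed. If $A$ is a single directed edge
$(a,b)$ and an automorphism $f$ of $B$ sends $a$ to $b$, then $aRbRb^f$. So
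the directed path with two edges maps to $B$, although it does not map to $A$.

To record a relation of higher arity we use the odd or the even subsets of its
set of entries. This device is familiar from secret sharing [NS], and parity
is used for the same purpose in [HKN].

\head{Proof:} An atom is a formal expression $\ph=Ra_1\ldots a_k$ with
$R\in S$ and $a_1,\ldots,a_k\in A$. It is true or false in $A$. Let $P(\ph)$
consist of the subsets of $\{a_1,\ldots,a_k\}$ of odd size if $\ph$ is true,
and of those of even size if $\ph$ is false. The number $w(\ph)=\#P(\ph)$
depends only on the number of distinct entries, and $\emptyset\in P(\ph)$ iff
$\ph$ is false.

Let $T$ range over all sets of atoms and put $w(T)=\sum_{\ph\in T}w(\ph)$. Let
$\Omega_T=\{1,\ldots,w(T)\}$ if, for some $\pi\in\Sym(A)$, all atoms of
$T^\pi$ are true. Otherwise let $\Omega_T=\{1,\ldots,w(T)-1\}$. In both cases
we can give the pairs $(\ph,Z)$ with $\ph\in T$ and
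$\emptyset\ne Z\in P(\ph)$ distinct colours $c_T(\ph,Z)\in\Omega_T$.

Consider all pairs $(a,U)$, where $a\in A$ and $U$ assigns a set
$U_{T,\ph}\subset\Omega_T$ to each $T$ and each $\ph\in T$. The maps
\[
(a,U)\mapsto(a^\pi,U'),\qquad U'_{T^\pi,\ph^\pi}=(U_{T,\ph})^{\sigma_T},
\]
with $\pi\in\Sym(A)$ and $\sigma_T\in\Sym(\Omega_T)$, form a group $G$ of
permutations of these pairs. Put $a^*=(a,U^a)$, where
\[
U^a_{T,\ph}=\{c_T(\ph,Z)\mid a\in Z\in P(\ph)\}.
\]
Call the sets $\{a^{*g}\mid a\in A\}$, for $g\in G$, copies, and let $B$ be
their union. Let $R$ hold in $B$ for exactly the tuples
$(a_1^{*g},\ldots,a_k^{*g})$ with $g\in G$ and $Ra_1\ldots a_k$ true. Then $G$
acts on $B$ by automorphisms. The following facts hold by definition for
$g=1$, and are preserved by the action of $G$.
\begin{enumerate}
\item
If $(a,U)$ and $(b,V)$, possibly equal, lie in one copy, then
$U_{T,\ph}\cap V_{T,\psi}=\emptyset$ for distinct $\ph,\psi\in T$.
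\item
Let $a_i^{*g}=(b_i,V^i)$ for $1\le i\le k$, and let
$\ph=Rb_1\ldots b_k\in T$. Then $\bigcup_iV^i_{T,\ph}$ has $w(\ph)$ elements
if $Ra_1\ldots a_k$ is true, and $w(\ph)-1$ elements otherwise.
\end{enumerate}
By 2., with $T=\{\ph\}$, the tuple $(a_1^{*g},\ldots,a_k^{*g})$ determines the
truth value of $Ra_1\ldots a_k$. So each map $a\mapsto a^{*g}$ is an
embedding. Every point of $B$ and every tuple satisfying a relation lies in a
copy, so $A$ and $B$ have the same link type.

Let $C\subset B$ be the image of a packed structure under a weak homomorphism.
Any two elements of $C$ lie in one copy, so distinct elements have distinct
first coordinates. Write $C=\{(a,V^a)\mid a\in K\}$ with $K\subset A$. Let $T$
be the set of atoms $Ra_1\ldots a_k$ with entries in $K$ such that $R$ holds
for the corresponding tuple of $C$. For $\ph=Ra_1\ldots a_k\in T$ the set
$\bigcup_iV^{a_i}_{T,\ph}$ has $w(\ph)$ elements by 2., and these sets are
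pairwise disjoint by 1. Hence $\#\Omega_T\ge w(T)$, so all atoms of some
$T^\pi$ are true. Then $(a,V^a)\mapsto a^\pi$ is a weak homomorphism from $C$
to $A$, and we compose it with the given one.

Finally let $p$ be a partial isomorphism and $p\subset\pi\in\Sym(A)$. Define a
bijection $\theta_\ph:P(\ph)\to P(\ph^\pi)$ for each atom $\ph$ as follows. If
$\ph$ and $\ph^\pi$ have the same truth value, send $Z$ to $Z^\pi$. If not,
$\ph$ has an entry $e\notin D(p)$. Fix one, and send $Z$ to
$(Z\mathbin{\triangle}\{e\})^\pi$. In both cases
\[
a\in Z\iff a^\pi\in Z^{\theta_\ph}\qquad\text{for }a\in D(p).
\]
Extend the injection
$c_T(\ph,Z)\mapsto c_{T^\pi}(\ph^\pi,Z^{\theta_\ph})$, defined for those $Z$
which meet $D(p)$, to $\sigma_T\in\Sym(\Omega_T)$. For $a\in D(p)$ it maps
$U^a_{T,\ph}$ onto $U^{a^\pi}_{T^\pi,\ph^\pi}$. So the element of $G$ given by
$\pi$ and the $\sigma_T$ sends $a^*$ to $(a^p)^*$.\eop

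\subsection*{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}
[BCHK] D. Bradley-Williams, P. J. Cameron, J. Hubi\v{c}ka, M. Kone\v{c}n\'y,
EPPA numbers of graphs, arXiv:2311.07995.

[EHKN] D. M. Evans, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il,
EPPA for two-graphs and antipodal metric spaces, Proc.\ AMS 148 (2020),
1901--1915. (The construction for graphs was found independently by
H. Andr\'eka and I. N\'emeti; see [BCHK].)

[Hg1] B. Herwig, Extending partial isomorphisms on finite structures,
Combinatorica 15 (1995), 365--371.

[Hg2] B. Herwig, Many $\omega$-categorical structures have the small index
property, arXiv preprint, February 1995. Journal version: Extending partial
isomorphisms for the small index property of many $\omega$-categorical
structures, Israel J. Math.\ 107 (1998), 93--123.

[HL] B. Herwig, D. Lascar, Extending partial automorphisms and the profinite
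topology on free groups, Trans.\ AMS 352 (2000), 1985--2021.

[HHLS] W. Hodges, I. Hodkinson, D. Lascar, S. Shelah, The small index property
for $\omega$-stable $\omega$-categorical structures and for the random graph,
J. London Math.\ Soc.\ 48 (1993), 204--218.

[HO] I. Hodkinson, M. Otto, Finite conformal hypergraph covers and Gaifman
cliques in finite structures, Bull.\ Symbolic Logic 9 (2003), 387--405.

[Hr] E. Hrushovski, Extending partial isomorphisms of graphs, Combinatorica 12
(1992), 411--416.

[HKN] J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il, All those EPPA
classes (strengthenings of the Herwig--Lascar theorem), Trans.\ AMS 375
(2022), 7601--7667.

[KR] A. S. Kechris, C. Rosendal, Turbulence, amalgamation, and generic
automorphisms of homogeneous structures, Proc.\ London Math.\ Soc.\ 94 (2007),
302--350.

[NS] M. Naor, A. Shamir, Visual cryptography, EUROCRYPT '94, Lecture Notes in
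Computer Science 950, Springer, 1995, 1--12.
\par}

\end{document}
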